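\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Gt}{\tilde{\mathcal G}}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M_\Sigma(Q(n))}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\odet}{odet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The kernel and the image of the odd Goldman map}
\author{Claude}
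\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an oriented surface $\Sigma$ with boundary, Alekseev, Naef, Pulmann and \v Severa constructed a morphism $\Phi_n$ from the Batalin-Vilkovisky (BV) algebra of the Goldman-Turaev Lie bialgebra to functions on the moduli space of flat $Q(n)$-connections. They conjectured that $\Phi_n$ is surjective, and asked whether it becomes injective as $n\to\infty$.

We prove asymptotic injectivity for every compact oriented surface, and we disprove the conjecture: $\Phi_n$ is not surjective if $n\ge2$ and $n|\chi(\Sigma)|\ge5$. The missing function is a $Q(n)$-invariant extension of the volume form of the character variety. We also show that the boundary is needed: on a closed surface of genus at least two, there is no $n$ for which $\Phi_n$ can be made into a BV morphism.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with fundamental group $\pi$, and let $\G$ be the span of free homotopy classes of loops on $\Sigma$, modulo the constant loop. The Goldman bracket \cite{Go86} and the Turaev cobracket $\delta_{\rm T}$ \cite{Tu} make $\G$ into an involutive Lie bialgebra \cite{Ch}. Hence $\wedge\G$ is a BV algebra. We normalize its BV operator as in \cite{ANPS}:
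\begin{equation}\label{eq:BV}
\Delta(f_0\cdots f_m)=\sum_{i<j}\pm[f_i,f_j]\,f_0\cdots\hat f_i\cdots\hat f_j\cdots f_m
+2\sum_i\pm f_0\cdots\delta_{\rm T}(f_i)\cdots f_m .
\end{equation}
This structure is extended in \cite{ANPS} to $\Gt=\G\oplus H_1(\Sigma)$, by means of the intersection pairing.

Denote by $\OO(\M)$ the algebra of conjugation invariant algebraic functions on $\Hom(\pi,Q(n))$, where $Q(n)$ is the queer supergroup. The odd trace and the odd determinant of holonomies define an algebra map
\[
\Phi_n\colon\wedge\Gt\to\OO(\M),\qquad |\gamma|\mapsto\otr\rho(\gamma),\quad [\gamma]\mapsto\odet\rho(\gamma),
\]
where $|\gamma|\in\G$ and $[\gamma]\in H_1(\Sigma)$ are the classes of $\gamma\in\pi$. We call it the odd Goldman map.

\begin{theorem}[Alekseev-Naef-Pulmann-\v Severa \cite{ANPS}]\label{thm:ANPS}
If $\partial\Sigma\neq\emptyset$, then $\M$ carries a natural BV operator, and $\Phi_n$ is a morphism of BV algebras.
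\end{theorem}

The model for this theorem is Goldman's Poisson map from $S\G$ (with the constant loop retained) to functions on the $GL_n$ character variety. That map is surjective by a theorem of Procesi \cite{Pr}, it is injective in the limit $n\to\infty$ by a theorem of Etingof \cite{Et}, and it is Poisson for closed surfaces as well. This leads to the following question.

\medskip
\noindent{\bf Question}: which of these three properties does the odd Goldman map have?
\medskip

Surjectivity is Conjecture 1 of \cite{ANPS}, where it is proved for $n=1$. Injectivity is raised as a problem at the end of \cite[Section 5.5]{ANPS}. Theorem \ref{thm:ANPS} has since been given a quiver version \cite{PP} and a derived version \cite{Me}, but as far as we know both problems have remained open.

Our first result is the odd counterpart of Etingof's theorem. It shows that the BV operators on the moduli spaces determine the Goldman bracket and the Turaev cobracket.

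\begin{theorem}\label{thm:inj}
Let $\Sigma$ be closed or with boundary. On any finite-dimensional subspace of $\wedge\Gt$, the map $\Phi_n$ is injective for all sufficiently large $n$. In particular, $\bigcap_n\ker\Phi_n=0$.
\end{theorem}

Our second and main result disproves the conjecture.

\begin{theorem}\label{thm:surj}
Let $\partial\Sigma\ne\emptyset$, so that $\pi$ is free of rank $N=1-\chi(\Sigma)$.
\begin{enumerate}
\item If $N\le1$, then $\Phi_n$ is surjective for every $n$.
\item If $n\ge2$ and $n(N-1)\ge5$, then $\Phi_n$ is not surjective.
\end{enumerate}
In particular, $\Phi_n$ is surjective for all $n$ if and only if $\Sigma$ is a disc or an annulus.
\end{theorem}

Together with the case $n=1$, this decides surjectivity for all pairs $(n,N)$ except $(2,2)$, $(2,3)$, $(3,2)$ and $(4,2)$. We do not settle these four pairs. Part 2 contrasts with Berele's theorem \cite{Be} that odd traces generate the \emph{polynomial} invariants of any number of queer matrices. Thus inverting the matrices creates invariants beyond the odd determinants.

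Our third result says that the hypothesis of Theorem \ref{thm:ANPS} cannot be removed.

\begin{theorem}\label{thm:closed}
Let $\Sigma$ be closed of genus $g\ge2$, and let $n\ge1$. There is $x\in\wedge\G$ with $\Phi_n(x)=0$ and $\Phi_n(\Delta x)\ne0$. Hence no operator on $\OO(\M)$ makes $\Phi_n$ a BV morphism.
\end{theorem}

To prove Theorem \ref{thm:surj}, we view functions on $Q(n)^N$ as differential forms on $GL_n^N$. We construct an invariant whose lowest component is the volume form of the character variety (for this form, see e.g.\ \cite{HP}). We then map forms to cochains on a cube, whose coordinates are the edges of $N-1$ copies of the complete graph $K_n$. An integral over the cube separates our invariant from the image of $\Phi_n$, provided that this graph contains a spanning tree and a Hamiltonian cycle with no common edge. This is the source of the bound $n(N-1)\ge5$.

Section 2 fixes the notation and treats the annulus. Sections 3, 4 and 5 are independent of each other, and contain the proofs of Theorem \ref{thm:inj}, of the second part of Theorem \ref{thm:surj}, and of Theorem \ref{thm:closed}. We work over $\C$. Kernels, images and invariants commute with extension of scalars, so the three theorems also hold over $\R$, as in \cite{ANPS}.

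\section{The supergroup $Q(n)$ and differential forms}

\subsection{Invariant functions}

For a commutative superalgebra $\Lambda$, the $\Lambda$-points of $Q(n)$ are the invertible $n\times n$ matrices with entries in the ring $\Lambda$, see \cite{Sh}. We write such a matrix as $A=X+Y$, where $X$ has even entries and $Y$ has odd entries. Then
\[
\otr A=\Tr Y,\qquad \odet A=\sum_{j\ \rm odd}\frac1j\Tr\big((X^{-1}Y)^j\big),
\]
and $\odet(AB)=\odet A+\odet B$.

Let $R_N$ be the algebra of algebraic functions on $Q(n)^N$. It is generated by the entries of $X_k$, $Y_k$ and by $(\det X_k)^{-1}$, for $1\le k\le N$. Setting $Y_k=dX_k$, we identify $R_N$ with the algebraic differential forms on $GL_n^N$. The \emph{degree} of an element of $R_N$ means its degree as a form.

Let $\eta\in\Mat_n(\C)$. Conjugation by $1+\epsilon\eta$, with $\epsilon$ an even or an odd parameter, gives an even derivation $L_\eta$ and an odd derivation $D_\eta$ of $R_N$:
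\begin{equation}\label{eq:action}
L_\eta X=[\eta,X],\quad L_\eta Y=[\eta,Y],\qquad D_\eta X=\eta Y+Y\eta,\quad D_\eta Y=[\eta,X].
\end{equation}
If two matrices satisfy these formulas, so do their product and their inverses. We have
\[
[D_\eta,D_\zeta]=L_{\eta\zeta+\zeta\eta},\qquad [D_\zeta,L_\eta]=D_{[\eta,\zeta]},\qquad D_{\rm Id}=2d .
\]
A function is invariant if and only if it is killed by all $L_\eta$ and $D_\eta$. Note that $D_\eta$ is the sum of an operator of degree $+1$ and of the contraction $\iota_\eta$ with the conjugation vector field $[\eta,X]$.

\begin{lemma}\label{lem:degree}
Let $\mathfrak a\subset\Mat_n(\C)$ be a subspace whose conjugation vector fields span an $r$-dimensional space at a generic point of $GL_n^N$. Suppose that $f\in R_N$ is killed by $D_\eta$ for all $\eta\in\mathfrak a$, and has no components of degree $\le Nn^2-r$. Then $f=0$.
\end{lemma}
\begin{proof}
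The lowest component of a nonzero $f$ is killed by all $\iota_\eta$, $\eta\in\mathfrak a$. So its degree is at most $Nn^2-r$.
\end{proof}

We may take $r=n^2-1$ for the traceless matrices if $N\ge2$, and $r=n-1$ for the diagonal matrices if $N\ge1$.

We abbreviate $D_i=D_{E_{ii}}$, where $E_{ij}$ are the elementary matrices. Thus $\sum_iD_i=2d$, and for $D=\sum_i\lambda_iD_i$ we get
\begin{equation}\label{eq:diag}
DX_{ij}=(\lambda_i+\lambda_j)Y_{ij},\qquad DY_{ij}=(\lambda_i-\lambda_j)X_{ij}.
\end{equation}
Let $H=Q(1)^n\subset Q(n)$ be the diagonal subgroup. Functions on $H$ are forms in the variables $t_1,\dots,t_n\in\C^\times$, and $D_i$ acts on them as $2\,dt_i\wedge\partial/\partial t_i$.

\subsection{The annulus}

The following argument adapts the diagonalization method of \cite{Sh}.

\begin{proof}[Proof of Theorem \ref{thm:surj}, part 1]
The case $N=0$ is trivial, so let $N=1$. If $t\in GL_n$ is diagonal with distinct eigenvalues, the conjugation map $Q(n)\times H\to Q(n)$ is a submersion at $(1,t)$. Hence an invariant is determined by its restriction to $H$.

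This restriction is symmetric and is killed by every $D_i$. So it is an $S_n$-invariant element of $(\C\oplus\Omega^1(\C^\times))^{\otimes n}$. Two $1$-forms in the same variable have zero product, so such elements are spanned by products of the sums $\sum_it_i^{k-1}dt_i$, $k\in\mathbb Z$. This sum is the restriction of $\otr(A^k)/k$ if $k\ne0$, and of $\odet A$ if $k=0$.
\end{proof}

\section{Injectivity in large rank}

Let $\theta$ be an odd parameter. A representation $\rho\colon\pi\to Q(k)(\C[\theta])$ defines a linear form $\ell_\rho$ on $\Gt$ by $\Phi_k(w)(\rho)=\ell_\rho(w)\,\theta$.

We use that the fundamental group of a compact oriented surface is conjugacy separable: two non-conjugate elements remain non-conjugate in some finite quotient. See \cite{St} for free groups and \cite{Pa} for closed surfaces.

\begin{proposition}\label{prop:linear}
For every nonzero $w\in\Gt$, there are $k$ and $\rho$ with $\ell_\rho(w)\neq0$.
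\end{proposition}
\begin{proof}
Write $w=a+\sum_\gamma c_\gamma|\gamma|$, where $a\in H_1(\Sigma)$ and $\gamma$ runs over representatives of distinct nontrivial conjugacy classes. If all $c_\gamma$ vanish, take $\rho=1+\theta u$, where $u\colon\pi\to\C$ is an additive homomorphism with $u(a)\ne0$.

Suppose that $c_{\gamma_0}\ne0$. Choose a finite quotient of $\pi$ in which $\gamma_0$ is nontrivial, and let $\pi'\subset\pi$ be the preimage of the cyclic group generated by $\gamma_0$. Then $\gamma_0$ is nonzero in $H_1(\pi',\mathbb Z)$. This group is torsion-free, as $\pi'$ is the fundamental group of a compact oriented surface. So there is an additive $u\colon\pi'\to\C$ with $u(\gamma_0)=1$.

For a finite-dimensional representation $\sigma$ of $\pi'$, let $\rho$ be induced from $(1+\theta u)\sigma$. Since $\theta^2=0$, the odd determinant reduces to $\Tr(X^{-1}Y)$, and $\ell_\rho(a)=b\dim\sigma$ with $b$ independent of $\sigma$. The formula for induced characters now gives $\ell_\rho(w)=\Tr\sigma(z)$, where
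\[
z=b\cdot1+\sum_\gamma c_\gamma\sum_{\substack{s\in\pi/\pi'\\ s^{-1}\gamma s\in\pi'}}u(s^{-1}\gamma s)\;s^{-1}\gamma s\ \in\ \C\pi' .
\]
The sum of the coefficients of $z$ over the $\pi'$-conjugacy class of $\gamma_0$ is a positive multiple of $c_{\gamma_0}$. Pass to a finite quotient of $\pi'$ in which the finitely many classes occurring in $z$ stay distinct. The characters of this quotient span its class functions, so one of them is nonzero on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
It suffices to treat the subspace $\wedge U$, where $U\subset\Gt$ has finite dimension $r$. By Proposition \ref{prop:linear}, there are $\rho_1,\dots,\rho_r$ such that the forms $\ell_{\rho_j}$ restrict to a basis of $U^*$. Give each $\rho_j$ its own odd parameter $\theta_j$. For large $n$, let $\rho$ be the direct sum of the $\rho_j$ and of a trivial representation, of total rank $n$.

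Both $\otr$ and $\odet$ are additive on direct sums. So evaluation at $\rho$ sends $\Phi_n(w)$ to $\sum_j\ell_{\rho_j}(w)\theta_j$ for $w\in U$. The resulting algebra map $\wedge U\to\wedge(\theta_1,\dots,\theta_r)$ is an isomorphism.
\end{proof}

\section{An invariant outside the image}

In this section $n,N\ge2$. We fix free generators of $\pi$, so that $\OO(\M)$ is the algebra of invariants in $R_N$.

\subsection{The volume invariant}

Consider the bi-invariant top form
\[
\nu_N=\prod_{k=1}^N(\det X_k)^{-n}\prod_{i,j}(Y_k)_{ij}\ \in R_N .
\]
Let $\mu_1,\dots,\mu_r$, with $r=n^2-1$, be the basis of traceless matrices formed by the $E_{ij}$, $i\ne j$, and the $E_{ii}-\frac1n{\rm Id}$, $i\ge2$.

\begin{proposition}\label{prop:vol}
There is an invariant $\Vol\in R_N$ whose lowest component is $\iota_{\mu_1}\cdots\iota_{\mu_r}\nu_N$, of degree $(N-1)n^2+1$.
\end{proposition}
\begin{proof}
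The operators $L_\eta$ and $D_{\mu_1},\dots,D_{\mu_r}$ span a Lie superalgebra $\mathfrak s=\mathfrak s_0\oplus\mathfrak s_1$, and $\mathfrak s_0$ acts trivially on $\wedge^r\mathfrak s_1$. Under this hypothesis, the module $U(\mathfrak s)\otimes_{U(\mathfrak s_0)}\C$ contains an $\mathfrak s$-invariant vector $v\otimes1$, where $v$ is the product of a basis of $\mathfrak s_1$ plus a linear combination of shorter products \cite[Sections 3.2, 3.3]{Gor}.

Put $\Vol=v\,\nu_N$. As $\nu_N$ is killed by $\mathfrak s_0$, the function $\Vol$ is killed by $\mathfrak s$, and its lowest component is as stated. It remains to show that $d\Vol=0$. Since $[D_\mu,d]=L_\mu$, the function $d\Vol$ is killed by $D_\mu$ for all traceless $\mu$. Its components have degree $>Nn^2-r$, so it vanishes by Lemma \ref{lem:degree}.
\end{proof}

\subsection{Reduction to the diagonal subgroup}

\begin{definition}
A \emph{$D$-space} is a super vector space $M$ with odd operators $D_1,\dots,D_n$, such that $d=\frac12\sum_iD_i$ squares to zero. A morphism is a homogeneous linear map which commutes with the $D_i$ in the graded sense. We put
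\[
\K(M)=\sum_{i=1}^nD_i\Big(\bigcap_{j\ne i}\ker D_j\Big)\subset M .
\]
\end{definition}

Tensor products and duals of $D$-spaces are defined by the Leibniz rule. A morphism $M\to M'$ sends $\K(M)$ to $\K(M')$.

Define $\beta\colon R_N\to R_{N-1}$ by restricting the first matrix to $H$ and taking the coefficient of $\prod_idt_i/t_i$. This coefficient vanishes on the image of each $dt_i\wedge\partial/\partial t_i$, so $\beta$ is a morphism of $D$-spaces.

\begin{proposition}\label{prop:beta}
The map $\beta$ sends the image of $\Phi_n$ into $\K(R_{N-1})$, and
\[
\beta(\Vol)=\pm\, n!\;D_2\cdots D_n\,\nu_{N-1}.
\]
\end{proposition}
\begin{proof}
The image of $\Phi_n$ is spanned by products of the functions $\odet A_k$, and by products $\otr(A)f$, where $A=X+Y$ is a word in the $A_k^{\pm1}$ and $f$ is invariant. On $H$, the function $\odet A_1$ becomes the $1$-form $\sum_idt_i/t_i$. It occurs at most once in a nonzero product, and $n\ge2$, so $\beta$ kills the elements of the first kind. For the second kind, \eqref{eq:diag} gives $D_j(X_{ii}f)=0$ for $j\ne i$, and
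\[
\otr(A)f=\tfrac12\sum_iD_i(X_{ii}f)\in\K(R_N).
\]

We turn to the formula. Both sides are killed by all $D_i$. For the right side, this holds because $\sum_iD_i\nu_{N-1}=0$, and because the $D_i$ anticommute and square to zero on functions invariant under the diagonal torus. Both sides have no components of degree less than $(N-1)n^2-(n-1)$. By Lemma \ref{lem:degree}, it is enough to compare the components of this degree.

At a diagonal point $X_1=t$, we have $\iota_{E_{ij}}Y_1=(t_j-t_i)E_{ij}$. For a term of $\iota_{\mu_1}\cdots\iota_{\mu_r}\nu_N$ to survive the restriction to $H$, each off-diagonal entry $(Y_1)_{ij}$ must be removed by $\iota_{E_{ij}}$. Thus the restriction is
\[
\pm\prod_{i\ne j}(1-t_i/t_j)\ \prod_i\frac{dt_i}{t_i}\ \wedge\ \iota_{E_{22}}\cdots\iota_{E_{nn}}\nu_{N-1}.
\]
By the Weyl integration formula, the constant term of the first product is $n!$.
\end{proof}

It remains to prove that $D_2\cdots D_n\nu_{N-1}\notin\K(R_{N-1})$. We will do so by mapping $R_{N-1}$ to a finite-dimensional $D$-space.

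\subsection{Cochains on a cube}

Let $\Gamma$ be a graph with vertices $1,\dots,n$, without loops but possibly with multiple edges.

\begin{definition}
For an edge $e$ with endpoints $i<j$, let $C_e$ be the $D$-space with even basis vectors $u_{e,i},u_{e,j}$ and an odd basis vector $w_e$, where
\[
D_iu_{e,i}=w_e,\qquad D_ju_{e,j}=-w_e,
\]
and all other values of the $D_k$ on basis vectors are zero. We put
\[
C(\Gamma)=\bigotimes_eC_e,\qquad \one=\prod_e(u_{e,i}+u_{e,j})\in C(\Gamma).
\]
\end{definition}

On $C(\Gamma)$, the $D_i$ anticommute and square to zero. With the differential $2d$, it is the cellular cochain complex of a cube. Its cohomology is one-dimensional and is spanned by $\one$.

In the next statement, a Hamiltonian cycle for $n=2$ is a pair of parallel edges. The proof is modelled on the tiling of a graphical zonotope by parallelepipeds indexed by spanning trees, cf.\ \cite{Po}.

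\begin{proposition}\label{prop:cube}
Suppose that $\Gamma$ contains a spanning tree and a Hamiltonian cycle with no common edge. Then $D_2\cdots D_n\one\notin\K(C(\Gamma))$.
\end{proposition}
\begin{proof}
In a basis monomial of $C(\Gamma)$, each edge $e$ is either \emph{free} (a factor $w_e$) or \emph{assigned} to an endpoint $i$ (a factor $u_{e,i}$). The \emph{weight} of the monomial is the vector in $\mathbb Z^n$ counting the edges assigned to each vertex. The operator $D_i$ lowers the weight by the $i$th unit vector $\varepsilon_i$.

Let $m_0$ be a monomial in which the edges of the tree are free, the edges of the cycle are assigned to their heads for a cyclic orientation, and the other edges are assigned arbitrarily. Let $b$ be its weight. For a proper nonempty set $S$ of vertices, let $e(S)$ be the number of edges with both ends in $S$. At most $|S|-1$ of them are free in $m_0$, and the cycle enters $S$ at least once. Hence
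\begin{equation}\label{eq:ineq}
\sum_{i\in S}b_i\ \ge\ e(S)-|S|+2 .
\end{equation}

{\bf The functional.} Take coordinates $y_2,\dots,y_n$ on $\R^{n-1}$, and put $y_1=0$ and $s_{ij}=e^{y_i}/(e^{y_i}+e^{y_j})$. Define $W\colon C(\Gamma)\to\Omega(\R^{n-1})$ multiplicatively. For an edge $e$ with endpoints $i<j$, it is given by
\[
u_{e,i}\mapsto s_{ij},\qquad u_{e,j}\mapsto s_{ji},\qquad w_e\mapsto ds_{ij}=s_{ij}s_{ji}(dy_i-dy_j).
\]
Then $W\circ\sum_kD_k=d\circ W$. Moreover, $W$ kills a monomial unless its free edges form a forest.

Call a monomial \emph{interior} if, for every proper nonempty $S$, some edge between $S$ and its complement is free or is assigned to its endpoint in $S$. The image under $W$ of an interior monomial decays exponentially, together with its first derivatives. Indeed, given $y$, let $S$ consist of the vertices below the largest gap between consecutive values of the $y_i$. This gap is at least $\max_i|y_i|/(n-1)$, and the edge just mentioned contributes a factor $s_{ij}\le e^{y_i-y_j}$ with $i\in S$, $j\notin S$. All other factors are bounded.

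Let $m$ be a monomial with $W(m)\ne0$. If $m$ has weight $b$, its $n-1$ free edges form a spanning tree, so $m$ is interior. If $m$ has weight $b+\varepsilon_i$, it is also interior. Otherwise, for some $S$, its $n-2$ free edges would form spanning trees of $S$ and of its complement, and no edge leaving $S$ would be assigned to $S$. The weights of the vertices in $S$ would add up to $e(S)-|S|+1$, contrary to \eqref{eq:ineq}.

We may therefore define $I(c)=\int_{\R^{n-1}}W(c_b)$, where $c_b$ is the component of $c\in C(\Gamma)$ of weight $b$.

{\bf Vanishing on $\K$.} Let $c$ be killed by all $D_j$ with $j\ne i$. Then so is its component $c'$ of weight $b+\varepsilon_i$. Hence $(D_ic)_b=D_ic'=\sum_kD_kc'$, and
\[
I(D_ic)=\int_{\R^{n-1}}dW(c')=0
\]
by Stokes' theorem and the decay of $W(c')$.

{\bf Positivity.} Expand $D_2\cdots D_n\one$ by the Leibniz rule. There is one term for each choice of distinct edges $e_k\ni k$, $2\le k\le n$, together with an assignment of the remaining edges. Let $p(k)$ be the other endpoint of $e_k$. The image of the term under $W$ is a positive function times
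\[
(dy_2-dy_{p(2)})\wedge\dots\wedge(dy_n-dy_{p(n)}).
\]
This form is zero unless the $e_k$ form a spanning tree. In that case $p(k)$ is the parent of $k$ for the root $1$, and the form equals $dy_2\wedge\dots\wedge dy_n$. So no term contributes negatively to $I$. The term $\pm m_0$ occurs and has weight $b$. Thus $I(D_2\cdots D_n\one)>0$.
\end{proof}

\subsection{From $Q(n)$ to the cube}

Put $C=C(K_n)$. The following construction imitates the Pontryagin-Thom collapse for $U(n)\subset\Mat_n(\C)$, which stably splits off the top cell of $U(n)$, cf.\ \cite{Mi}. In its proof, smooth forms have complex coefficients.

\begin{proposition}\label{prop:J}
There is a morphism of $D$-spaces $J\colon R_1\to C$ such that $J(\nu_1)$ is $d$-cohomologous to a nonzero multiple of $\one$.
\end{proposition}
\begin{proof}
{\bf One complex coordinate.} On compactly supported smooth forms on $\C$, let $\iota$ be the contraction with $\iota\,dz=z$ and $\iota\,d\bar z=-\bar z$. For an edge $e$ with endpoints $i<j$, let $\Omega_e$ be this space of forms with $D_i=d+\iota$, $D_j=d-\iota$, and the other $D_k$ equal to zero.

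Choose a smooth function $h=h(s)$ of $s=|z|^2$, with $h(0)=1$ and with support in $|z|<1/n$. Put $\tau=h'(s)\,dz\wedge d\bar z$. Then $\iota\tau=dh$, $\iota\,dh=0$ and $\int\tau\ne0$. So we can embed $C_e$ into $\Omega_e$ by
\[
u_{e,i}=\tfrac12(\tau+h),\qquad u_{e,j}=\tfrac12(\tau-h),\qquad w_e=dh .
\]
In the opposite direction, define $p_e\colon\Omega_e\to C_e$ as follows. First average over rotations. Then send an invariant form with components $\alpha_0,\alpha_1,\alpha_2$ to
\[
\alpha_0(0)\,h-\Big(\int_0^\infty\alpha_1\Big)\,dh+\frac{\int\alpha_2}{\int\tau}\,\tau ,
\]
where $\alpha_1$ is integrated along the positive real axis. This map commutes with $d$ by Stokes' theorem. It commutes with $\iota$ because $\iota\alpha_1$ vanishes at $0$ and $\iota(f(s)\,dz\wedge d\bar z)=f(s)\,ds$. So $p_e$ is a morphism, and it preserves integrals over $\C$.

{\bf Hermitian matrices.} On smooth forms on the space of Hermitian matrices $P$, define derivations $D_i$ by \eqref{eq:diag} with $(X,Y)=(P,dP)$. For $i<j$, they act on the coordinate $z=P_{ij}$ as in $\Omega_e$. On the coordinate $P_{ii}$, the operator $D_i$ acts as $2d$ and the others act as zero.

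Let $\chi=\prod_i\chi_0(P_{ii})\,dP_{ii}$, where $\chi_0\geq0$ is a nonzero smooth function supported in $[1,2]$. Then $c\mapsto\chi\wedge c$ is a morphism from $C$ to forms. By diagonal dominance, its values have compact support in the cone of positive definite matrices.

{\bf Complex matrices.} On smooth forms on $\Mat_n(\C)$, define the $D_i$ by imposing \eqref{eq:diag} for both $(X,dX)$ and $(X^*,dX^*)$. For $i<j$, they act as in $\Omega_e$ on each of the two coordinates $X_{ij}$ and $\overline{X_{ji}}$. Apply $p_e$ in all these coordinates, and integrate over the diagonal entries. This gives a morphism
\[
p\colon\Omega_c(\Mat_n(\C))\to C\otimes C
\]
which preserves integrals, up to an orientation sign.

The product $(X+dX)(X^*+dX^*)$ has even part $XX^*+dX\wedge dX^*$ and odd part $d(XX^*)$. Being a product, it again satisfies \eqref{eq:diag}. For a form $\alpha$ on Hermitian matrices, let $\psi(\alpha)$ be the result of the substitution
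\[
P\mapsto XX^*+dX\wedge dX^*,\qquad dP\mapsto d(XX^*),
\]
where smooth functions of $P$ are expanded in their finite Taylor series in the nilpotent term $dX\wedge dX^*$. By the chain rule, $\psi$ is a morphism. For $c\in C$, the form $\psi(\chi\wedge c)$ has compact support in $GL_n(\C)$. So we may multiply it by elements of $R_1$, viewed as holomorphic forms, and we obtain a morphism
\[
\Psi\colon R_1\otimes C\to C\otimes C,\qquad \Psi(f\otimes c)=\pm\, p\big(f\wedge\psi(\chi\wedge c)\big),
\]
with the Koszul sign for moving $\chi$ past $f$.

{\bf Partial trace.} As $C$ is finite-dimensional, $\Psi$ has an adjoint morphism $R_1\to C\otimes C\otimes C^*$. Let $J$ be its composition with the evaluation map on the last two factors.

The $d$-cohomologies of $C$ and $C^*$ are one-dimensional and dual to each other. By the K\"unneth formula, it suffices to show that $\Psi(\nu_1\otimes\one)$ is not exact. This will follow if
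\[
\int_{GL_n(\C)}\nu_1\wedge\psi(\kappa)\ne0,\qquad\text{where }\kappa=\chi\wedge\one .
\]
Since $u_{e,i}+u_{e,j}=\tau$, the form $\kappa$ has top degree and nonzero integral. For degree reasons, we may replace $\psi(\kappa)$ by the ordinary pullback of $\kappa$ along $X\mapsto XX^*$. Write $X=P^{1/2}U$ with $U$ unitary. As $\nu_1$ is left-invariant, the integral equals $\pm\int\kappa\cdot\int_{U(n)}\nu_1$. The last factor is nonzero, because $\nu_1$ restricts to a nonzero multiple of the Haar form of $U(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surj}}

\begin{proof}[Proof of part 2]
Let $\Gamma$ be the union of $N-1$ copies of $K_n$ on the same vertices. It satisfies the hypothesis of Proposition \ref{prop:cube}:
\begin{itemize}
\item If $n=2$, then $N\ge4$, and $\Gamma$ has three parallel edges.
\item If $n\ge3$ and $N\ge3$, take the cycle and the tree in different copies of $K_n$.
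\item If $N=2$, then $n\ge5$. The complement of a Hamiltonian cycle in $K_n$ is connected, since all its vertices have valence $n-3\ge(n-1)/2$.
\end{itemize}

Suppose that $\Vol$ lies in the image of $\Phi_n$. By Proposition \ref{prop:beta}, we have $D_2\cdots D_n\nu_{N-1}\in\K(R_{N-1})$. Apply the morphism $J^{\otimes(N-1)}\colon R_{N-1}\to C(\Gamma)$. By Proposition \ref{prop:J}, it sends $\nu_{N-1}$ to $a\one+dc$, for some $a\ne0$ and $c\in C(\Gamma)$. Therefore
\[
a\,D_2\cdots D_n\one+D_2\cdots D_n\,dc\ \in\ \K(C(\Gamma)).
\]
The second term equals $\pm\frac12D_1(D_2\cdots D_nc)$, so it lies in $\K(C(\Gamma))$ as well. This contradicts Proposition \ref{prop:cube}.
\end{proof}

For fixed $n\ge2$, the number of missing invariants grows at least exponentially with $N$.

\begin{corollary}
For $n\ge2$, the codimension of the image of $\Phi_n$ is at least the number of subsets $S\subset\{1,\dots,N\}$ with $n(|S|-1)\ge5$.
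\end{corollary}
\begin{proof}
For each such $S$, let $\Vol_S$ be the volume invariant of the matrices $A_k$, $k\in S$. Suppose that a nontrivial linear combination of the $\Vol_S$ lies in the image, and choose a minimal $S$ occurring in it. Set $A_k=1$ for $k\notin S$. This kills $\Vol_{S'}$ for $S'\not\subset S$, since the components of $\Vol_{S'}$ have degree $>(|S'|-1)n^2$. So $\Vol_S$ is a polynomial in odd traces and odd determinants, which we have shown to be false.
\end{proof}

\section{Closed surfaces}

Let $\Sigma$ be closed of genus $g\ge2$. The algebra $\mathcal R$ of functions on $\Hom(\pi,Q(n))$ is the quotient of $R_{2g}$ by the relation $\mu=1$, where $\mu$ is the product of the $g$ commutators. Put $m=n^2(g-1)+1$.

Let $\rho\colon\pi\to GL_n(\C)$ be irreducible. Such representations exist, as $\pi$ maps onto a free group of rank two. We recall three facts from \cite{Go84,Go86}.
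\begin{itemize}
\item The differential of $\mu$ at $\rho$ has image $\mathfrak{sl}_n$.
\item The space $H^1=H^1(\pi,\operatorname{ad}\rho)$ has dimension $2m$, and $\omega(u,v)=\Tr(u\cup v)[\Sigma]$ is a symplectic form on it.
\item On the $GL_n$ character variety, the corresponding Poisson bracket satisfies $\{\Tr f,\Tr f'\}=\Tr[f,f']$ for $f,f'\in\C\pi$, up to a global sign convention.
\end{itemize}

\subsection{A local model}

\begin{proposition}\label{prop:slice}
The completion of $\mathcal R$ at $\rho$ has a quotient
\[
\mathcal S=\big(\C[[x_1,\dots,x_{2m}]]\otimes\wedge(y_1,\dots,y_{2m})\big)/(\varphi)
\]
into which its invariants inject. Here $x$ are formal coordinates on the character variety at $[\rho]$, $y$ are odd linear coordinates on $H^1$, and $\varphi\in(y)^2$ is even, with quadratic part a nonzero multiple of $\omega\in\wedge^2(y)$. Moreover, $(y)^{m+1}=0$ in $\mathcal S$.
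\end{proposition}
\begin{proof}
Work in the formal neighbourhood of $\rho$ in $Q(n)^{2g}$. At $\rho$, the differentials of $\mu$ and of the orbit map are given by the same formulas on even and on odd tangent vectors. So the vanishing of the traceless part of $\mu$ defines a smooth formal supermanifold $Z$, whose tangent space in each parity is the space of $1$-cocycles.

Since $\odet\mu=0$ identically, on $Z$ we have $\mu=(1+\varphi)\,{\rm Id}$ with $\varphi$ even. In particular $Z$ is invariant under conjugation, and $\Hom(\pi,Q(n))$ is given in $Z$ by $\varphi=0$. The function $\varphi$ vanishes modulo the odd coordinates, because $\det\mu=1$ on $GL_n^{2g}$.

Choose a smooth slice in $Z$ whose tangent space, in each parity, is a complement to the coboundaries. Every point of $Z$ is conjugate to a point of the slice, by the inverse function theorem. So restriction to the slice gives the required quotient.

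To compute the quadratic part of $\varphi$, take $x=0$ and $y=\epsilon_1u+\epsilon_2v$ with odd parameters $\epsilon_1,\epsilon_2$. The coefficient of $\epsilon_1\epsilon_2$ in $\Tr\mu$ is the usual second order obstruction to deforming $\rho$. Up to sign, it equals $\Tr(u\cup v-v\cup u)[\Sigma]=2\omega(u,v)$.

Finally, multiplication by $\omega$ maps $\wedge^{m-1}(y)$ onto $\wedge^{m+1}(y)$. Hence $(y)^{m+1}=0$ in $\mathcal S$ by Nakayama's lemma.
\end{proof}

For $f\in\C\pi$, let $h_f\in\C[[x]]$ be the ordinary trace of $f$ on the slice. The linear part of $\otr f$ in $\mathcal S$ is the differential of $h_f$ at $\rho$, viewed as a linear function of $y$.

\begin{lemma}\label{lem:ideal}
Fix an irreducible $\rho$. There is a two-sided ideal $\mathfrak b\subset\C\pi$ with the following properties.
\begin{enumerate}
\item If $f_0\in\mathfrak b$ and $f_1,\dots,f_m\in\C\pi$, then $\otr f_0\cdots\otr f_m=0$ in $\mathcal R$.
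\item Every element of $\C[[x]]/(x)^3$ is the class of $h_f$ for some $f\in\mathfrak b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal N\subset\mathcal R$ be the ideal generated by the products of $m+1$ odd traces. Let $\mathfrak a\subset\mathcal R_{\rm even}$ be the ideal of functions vanishing at all reducible complex representations. By Proposition \ref{prop:slice}, $\mathcal N$ vanishes near every irreducible representation, so it is killed by a power of $\mathfrak a$. The ring $\mathcal R_{\rm even}$ is Noetherian and $\mathcal R$ is finite over it. By the Artin-Rees lemma, $\mathcal N\cap\mathfrak a^l\mathcal R=0$ for some $l\ge1$.

Let $\mathfrak b_0\subset\C\pi$ be the intersection of the kernels of all representations of dimension $<n$. For $n=1$, this is $\C\pi$. Then $\mathfrak b_0^2$ acts as zero in every reducible representation of dimension $n$. So its elements, evaluated in the universal representation, have entries in $\mathfrak a+\mathcal R_{\rm odd}$. Since $\mathcal R_{\rm odd}^2\subset\mathfrak a$, the elements of $\mathfrak b=\mathfrak b_0^{4l}$ have entries in $\mathfrak a^l\mathcal R$. This gives property 1.

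For $n\geq2$, the standard polynomial identity of degree $2n-2$ holds for matrices of size $<n$ and fails for matrices of size $n$ (Amitsur-Levitzki). As $\rho(\C\pi)=\Mat_n(\C)$ is simple, it follows that $\rho(\mathfrak b_0)=\rho(\mathfrak b)=\Mat_n(\C)$.

Put $B=\C[[x]]/(x)^3$. The slice gives an algebra map $\C\pi\to\Mat_n(B)$, which we claim is onto. Its image surjects onto $\Mat_n(\C)$ with nilpotent kernel. By the Wedderburn-Malcev theorem, after a conjugation the image contains the constant matrices, so it equals $\Mat_n(B')$ for a subalgebra $B'\subset B$. If $B'\ne B$, then some nonzero tangent vector to the slice kills $B'$. It gives a trivial deformation of $\rho$, which is impossible.

The image of $\mathfrak b$ is now an ideal of $\Mat_n(B)$ with nonzero reduction modulo $(x)$. So it is all of $\Mat_n(B)$, and taking traces gives property 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

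\begin{proof}
Fix an irreducible $\rho$, and choose the coordinates on the slice to be $p_1,\dots,p_m,q_1,\dots,q_m$, with $\omega=\sum_idp_i\wedge dq_i$ at $\rho$. By Lemma \ref{lem:ideal}, there are $f_0,\dots,f_m\in\mathfrak b$ whose traces $h_j=h_{f_j}$ have the $2$-jets
\[
h_0=\tfrac12p_1^2,\qquad h_1=q_1,\qquad h_j=p_j\quad(2\le j\le m).
\]
Let $\xi=f_0\wedge\dots\wedge f_m\in\wedge\G$. By the same lemma, $\Phi_n(\xi)=0$.

We compute $\Phi_n(\Delta\xi)$ in $\mathcal S/(x)$, using \eqref{eq:BV}. The cobracket terms are products of $m+2$ odd traces, so they vanish. Each bracket term is a product of $m$ odd traces, so it equals the product of their linear parts:
\[
\pm\, d\{h_i,h_j\}\prod_{k\ne i,j}dh_k\qquad\text{(differentials at $\rho$)}.
\]
If $0<i<j$, this product contains the factor $dh_0=0$. If $i=0$, then $d\{h_0,h_j\}=\{p_1,h_j\}(\rho)\,dp_1$, which vanishes unless $j=1$. Hence $\Phi_n(\Delta\xi)$ maps to $\pm\alpha$, where $\alpha=dp_1\cdots dp_m\in\wedge^m(y)$.

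Suppose that $\alpha$ vanishes in $\mathcal S/(x)$, so that $\alpha$ is a multiple of $\varphi(0,y)$. Multiplication by $\omega$ is injective on $\wedge^k(y)$ for $k<m$. Comparing the lowest components, we see that $\alpha$ is a multiple of $\omega$. This is impossible, since $\alpha$ is nonzero on the Lagrangian subspace $dq_1=\dots=dq_m=0$. Thus $\Phi_n(\Delta\xi)\ne0$.
\end{proof}

\begin{remark}
The proof applies without change to the torus when $n=1$. We have not treated the torus for $n\ge2$, where there are no irreducible representations.
\end{remark}

\end{document}
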